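\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\rot}{\operatorname{rot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Rigidity of braid group actions on $\mathbb{R}$]{A short proof of rigidity for braid group actions on $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba, Clay and Ghaswala proved that a left ordering of the braid group $B_n$ in which $\Delta_n^2$ is positive and $\Delta_{n-1}^2$ is not cofinal has the same translation numbers as the Dehornoy ordering. We deduce this directly from the definition of the Dehornoy ordering, by letting $B_n$ act on one initial segment of the given ordering. The argument shows that the floors of the two orderings differ by at most one, and it applies to actions on $\RR$ that need not be faithful. We also give a counterexample to a related statement about actions on $S^1$, and prove a corrected version.
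\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,n}^b$ be the surface with genus $g$, $n$ marked points and $b$ boundary components. When $b=1$, the boundary twist $T_d$ is cofinal in every left ordering of $\Mod(\Sigma_{g,n}^1)$, so each such ordering assigns translation numbers to mapping classes. For $\Sigma_{g,0}^1$ with $g\geq 2$, Clay and Ghaswala \cite{CG} used the rigidity theorem of Mann and Wolff \cite{MW} to show that these numbers do not depend on the ordering, provided $T_d$ is positive.

For the braid group $B_n\cong\Mod(\Sigma_{0,n}^1)$, in which $T_d$ is the full twist $\Delta_n^2$, they do depend on the ordering. Ba, Clay and Ghaswala \cite{BCG} found the condition under which they agree with those of the Dehornoy ordering. To state it, write $[\beta]_P$ and $\tau_\beta(P)$ for the floor and translation number of a braid $\beta$ with respect to a positive cone $P$, and $P_D$ for the Dehornoy cone. The following is their main theorem \cite[Theorem 1.1]{BCG}, with a bound on floors added.\footnote{Numbered references to \cite{BCG} are to the arXiv version of December 2023. The abstract of the journal version describes the same method of proof. We have not compared the full texts, and the statement discussed in Section \ref{sec:circle} may have been amended there.}

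\begin{theorem}\label{thm:main}
Let $n\geq 2$, and let $P$ be the positive cone of a left ordering of $B_n$ in which $\Delta_n^2$ is positive and $\Delta_{n-1}^2$ is not cofinal. Then every $\beta\in B_n$ satisfies
\[
\bigl|[\beta]_P-[\beta]_{P_D}\bigr|\leq 1\quad\text{and}\quad \tau_\beta(P)=\tau_\beta(P_D).
\]
\end{theorem}

Our purpose is to give a short proof. The powers of $\Delta_{n-1}^2$ determine an initial segment $X$ of the ordering. Since $B_{n-1}$ is generated by roots of $\Delta_{n-1}^2$, it preserves $X$. The remaining generator $\sigma_{n-1}$ must enlarge $X$, because the positive word $\Delta_n^2$ does. So no element of $P_D$ shrinks $X$, and this is enough to compare floors. Besides elementary braid identities, the only input is Dehornoy's theorem that $P_D$ is a positive cone, which is already needed to state the result.

The segment $X$, and the fact that $B_{n-1}$ preserves it, come from \cite[Proposition 4.8 and Theorem 4.9]{BCG}. There $X$ is used to extract a limit of conjugates of $P$ in the space of left orderings. The limit is identified, outside $B_{n-1}$, by means of the theorem of Dubrovina and Dubrovin \cite{DD} on their isolated ordering. One then proves that translation numbers vary continuously with the ordering and are insensitive to changes on a proper convex subgroup. All of these steps can be dispensed with.

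A second route to the equality of translation numbers is through Feller's theorem \cite[Theorem 1]{Fel}: for $n\geq3$ there is only one homogeneous quasimorphism on $B_n$ of defect at most $1$ that vanishes on $B_{n-1}$ and sends $\Delta_n^2$ to $1$. Its proof rewrites Dehornoy-positive words, up to conjugacy, in terms of full twists and two copies of $B_{n-1}$, and then makes a defect estimate. Feller's theorem concerns more general functions than ours, but for orderings neither the rewriting nor the estimate is needed.

The ingredients that we do use have precedents. Deducing cofinality from generation by roots is a known device \cite[Lemma 12]{CG}. That Dehornoy-positive words push a suitable point in one direction is familiar from the Nielsen--Thurston action \cite{SW}. Our final comparison of floors is an explicit form of the principle that positivity determines translation numbers, due to Malyutin \cite[Theorem 8.1]{Mal} and generalised in \cite[Section 2]{FHT}. What we add is the observation that the required positivity holds, for a very simple reason, at $X$ itself (Proposition \ref{prop:monotone}).

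As in \cite[Theorem 1.2]{BCG}, there is a consequence for the fractional Dehn twist coefficient $c(h)$ of a mapping class $h$.

\begin{theorem}\label{thm:fdtc}
Let $n\geq3$, and let $\alpha\subset\Sigma_{0,n}^1$ be a simple closed curve enclosing exactly $n-1$ marked points. If $P$ is the positive cone of a left ordering of $\Mod(\Sigma_{0,n}^1)$ in which $T_d$ is positive and the Dehn twist $T_\alpha$ is not cofinal, then $\tau_h(P)=c(h)$ for every $h$.
\end{theorem}

Finally, \cite[Theorem 1.3]{BCG} asserts that the circular orderings of $B_n/\langle\Delta_n^2\rangle$ in which $T_\alpha$ has rotation number zero are all semiconjugate, up to orientation. We show that this fails for $n=5$, and more generally whenever $n-2$ is not a power of two. It becomes true when the hypothesis is placed on two roots of $T_\alpha$.

\subsection{Organisation of the paper}
Section \ref{sec:background} fixes definitions, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The last two sections are applications: Section \ref{sec:fdtc} treats fractional Dehn twist coefficients and actions on $\RR$, and Section \ref{sec:circle} treats actions on $S^1$.

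\section{Background}\label{sec:background}

\subsection{Left orderings and translation numbers}

A \emph{left ordering} of a group $G$ is a total ordering $<$ preserved by left multiplication. Its \emph{positive cone} is $P=\{g\mid g>\id\}$. An element $g$ is \emph{cofinal} if each $h\in G$ satisfies $g^{-k}<h<g^k$ for some $k\in\ZZ$.

Fix a positive, central, cofinal element $z$. The \emph{floor} $[g]_P$ is the integer $m$ with $z^m\leq g<z^{m+1}$. Inequalities with powers of $z$ can be multiplied: if $z^a\leq g$ and $z^b\leq h$, then $z^{a+b}\leq z^bg=gz^b\leq gh$, and similarly for upper bounds. Hence $[gh]_P-[g]_P-[h]_P\in\{0,1\}$. It follows that the \emph{translation number}
\[
\tau_g(P)=\lim_{k\to\infty}\frac{[g^k]_P}{k}
\]
exists and depends only on the conjugacy class of $g$. We record a standard dichotomy.

\begin{lemma}\label{lem:dichotomy}
If $z\leq g^k$ for some $k\in\ZZ$, then $g$ is cofinal and $\tau_g(P)\neq0$. Otherwise $g$ is not cofinal and $\tau_g(P)=0$.
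\end{lemma}

\begin{proof}
In the first case $k\neq0$, and $g^{-kj}\leq z^{-j}<z^j\leq g^{kj}$ for all $j\geq1$. So $g$ is cofinal and $|\tau_g(P)|\geq1/|k|$. In the second case $z^{-1}<g^k<z$ for all $k$.
\end{proof}

\subsection{Braid groups and the Dehornoy ordering}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$, and for $m\leq n$ let $B_m=\langle\sigma_1,\dots,\sigma_{m-1}\rangle$. Put $\delta_m=\sigma_1\cdots\sigma_{m-1}$. The full twist $\Delta_m^2=\delta_m^m$ is central in $B_m$. From now on we abbreviate
\[
z=\Delta_n^2,\qquad w=\Delta_{n-1}^2.
\]

Following the convention of \cite{BCG}, let $P_D$ be the set of braids represented by a nonempty word in which the generator of highest index occurs with positive exponents only.

\begin{theorem}[Dehornoy \cite{Deh}; see also \cite{DDRW}]
There is a left ordering $<_D$ of $B_n$ whose positive cone is $P_D$.
\end{theorem}

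By definition $z\in P_D$, and $P_D$ lies in the monoid generated by $B_{n-1}$ and $\sigma_{n-1}$. The more common convention, which uses the lowest index, gives the cone conjugate to $P_D$ by the half twist $\Delta_n$, and hence the same translation numbers.

\section{Fixed points, initial segments and the Dehornoy ordering}\label{sec:proof}

\subsection{Actions on ordered sets}

In this subsection, groups act on a totally ordered set by order-preserving bijections.

\begin{lemma}\label{lem:roots}
In any action of $B_m$, a point fixed by $\Delta_m^2$ is fixed by all of $B_m$.
\end{lemma}

\begin{proof}
We may assume $m\geq2$. Write $\delta=\delta_m$. The braid relations give $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $i\leq m-2$. Thus $\delta$ and $\sigma_1\delta$ generate $B_m$, and
\[
(\sigma_1\delta)^{m-1}=\sigma_1\sigma_2\cdots\sigma_{m-1}\,\delta^{m-1}=\delta^m=\Delta_m^2.
\]
If an element moves a point up (or down), then so do all its positive powers. So a point fixed by $\Delta_m^2$ is fixed by both generators.
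\end{proof}

\begin{proposition}\label{prop:monotone}
In any action of $B_n$, if $wx=x$ and $zx>x$, then $\beta x\geq x$ for all $\beta\geq_D\id$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:roots}, $B_{n-1}$ fixes $x$. If $\sigma_{n-1}x\leq x$, then $\sigma_ix\leq x$ for every $i$, and so $zx\leq x$ because $z$ is a positive word. Hence $\sigma_{n-1}x>x$. The monoid $\{\beta\mid\beta x\geq x\}$ therefore contains $B_{n-1}$ and $\sigma_{n-1}$, and so contains $P_D$.
\end{proof}

\subsection{Comparing floors}

Let $<$ be a left ordering of $B_n$ with $z>\id$. Its initial segments, that is, its downward closed subsets, are totally ordered by inclusion, and $B_n$ acts on them by left multiplication. For $g\in B_n$, the initial segment
\[
X_g=\{h\in B_n\mid h\leq g^k\text{ for some }k\in\ZZ\}
\]
contains $\id$ and is fixed by $g$.

By Lemma \ref{lem:roots}, $X_z$ is fixed by $B_n$, so $X_z=B_n$. Thus every braid is bounded above by a power of $z$, and, on taking inverses, also below. This recovers the known fact that $z$ is cofinal, so that floors are defined.

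\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X=X_w$. Since $w$ is not cofinal, every element of $X$ is less than $z$ by Lemma \ref{lem:dichotomy}. As $z\in zX$, we have $zX\supsetneq X$, while $wX=X$. If $\gamma\leq_D\id$, Proposition \ref{prop:monotone} gives $\id\in X\subseteq\gamma^{-1}X$, that is, $\gamma\in X$. Therefore
\begin{equation}\label{eq:key}
\gamma\leq_D\id\quad\Longrightarrow\quad\gamma<z.
\end{equation}
Let $m=[\beta]_{P_D}$. Applying \eqref{eq:key} to $\beta^{-1}z^m$ and to $z^{-m-1}\beta$ yields
\[
z^{m-1}<\beta<z^{m+2}.
\]
So $\bigl|[\beta]_P-[\beta]_{P_D}\bigr|\leq1$ for all $\beta$. Replace $\beta$ by $\beta^k$, divide by $k$ and let $k\to\infty$.
\end{proof}

The converse, which is \cite[Corollary 4.11]{BCG}, follows at once.

\begin{corollary}\label{cor:test}
Let $P$ be a positive cone of $B_n$ containing $z$. Then $\tau_\beta(P)=\tau_\beta(P_D)$ for all $\beta\in B_n$ if and only if $\tau_w(P)=0$.
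\end{corollary}

\begin{proof}
If $\tau_w(P)=0$, apply Lemma \ref{lem:dichotomy} and Theorem \ref{thm:main}. For the converse, any $h\in B_{n-1}$ satisfies $h^{-k}z\in P_D$ for all $k$, so $\tau_h(P_D)=0$ by Lemma \ref{lem:dichotomy}. Take $h=w$.
\end{proof}

\section{Fractional Dehn twist coefficients}\label{sec:fdtc}

Let $n\geq3$ and identify $\Mod(\Sigma_{0,n}^1)$ with $B_n$. Then $T_d=z$, and the twists $T_\alpha$ about curves enclosing exactly $n-1$ marked points are the conjugates of $w$ \cite[Section 1.3]{FM}. We use Malyutin's formula \cite[Theorem 7.5]{Mal}, which states that $c(\beta)=\tau_\beta(P_D)$ for all $\beta\in B_n$.

\begin{proof}[Proof of Theorem \ref{thm:fdtc}]
Conjugacy invariance and Lemma \ref{lem:dichotomy} give $\tau_w(P)=\tau_{T_\alpha}(P)=0$. By Corollary \ref{cor:test}, $\tau_h(P)=\tau_h(P_D)=c(h)$.
\end{proof}

Proposition \ref{prop:monotone} can also be applied directly to the line. This gives \cite[Theorem 5.1]{BCG} without its assumption that the action is faithful.

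\begin{theorem}\label{thm:line}
Let $B_n$ act on $\RR$ by orientation-preserving homeomorphisms, with no global fixed point, and suppose that $T_\alpha$ has a fixed point. After conjugating by a homeomorphism of $\RR$, possibly reversing orientation, $z$ acts as $y\mapsto y+1$. In any such coordinate, every $\beta\in B_n$ has translation number $c(\beta)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:roots}, $z$ has no fixed point, so it is conjugate to $y\mapsto y+1$. Being conjugate to $T_\alpha$, the braid $w$ fixes some $x\in\RR$. With $m=[\beta]_{P_D}$, Proposition \ref{prop:monotone} applied to $z^{-m}\beta$ and $\beta^{-1}z^{m+1}$ gives
\begin{equation}\label{eq:orbit}
x+[\beta]_{P_D}\leq\beta x\leq x+[\beta]_{P_D}+1.
\end{equation}
Hence $(\beta^kx-x)/k$ tends to $\tau_\beta(P_D)=c(\beta)$.
\end{proof}

\section{Quotients of braid groups acting on the circle}\label{sec:circle}

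Let $n\geq3$ and $G_n=B_n/\langle z\rangle$. We use the same symbols for braids and their images in $G_n$.

\subsection{Circular orderings and a counterexample}

As in \cite{BCG}, a \emph{circular ordering} of a group $G$ is a normalised $2$-cocycle $f\colon G^2\to\{0,1\}$ with $f(g,g^{-1})=1$ for $g\neq\id$. It determines a left-ordered central extension of $G$ by $\ZZ$, and $\rot_g(f)\in\RR/\ZZ$ is the translation number of any lift of $g$. Rotation numbers depend only on the class $[f]\in H_b^2(G;\ZZ)$, and change sign with it (see \cite{Gh}, or \cite[Section 6]{BCG}).

For $d\geq1$, let $s_d(g)$ be the representative of $g\in B_n/\langle z^d\rangle$ with $\id\leq_Ds_d(g)<_Dz^d$. The equation
\[
s_d(g)s_d(h)=z^{d f_d(g,h)}s_d(gh)
\]
defines a circular ordering $f_d$ of $B_n/\langle z^d\rangle$. Its left-ordered extension is $(B_n,<_D)$ with distinguished central element $z^d$, so $\rot_\beta(f_d)=\tau_\beta(P_D)/d$. We call $f_1$ the \emph{standard} circular ordering of $G_n$. All elements of $B_{n-1}$ have rotation number zero for $f_1$.

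The next construction amounts to lifting the standard action to a finite cover of the circle, a device that Matsumoto \cite{Mat} used for $n=3$ to produce isolated orderings.

\begin{proposition}\label{prop:example}
If $n-2$ has an odd divisor $d>1$, then $G_n$ has a circular ordering $f$ with $\rot_w(f)=0$ and $[f]\neq\pm[f_1]$.
\end{proposition}

\begin{proof}
Since $n(n-1)\equiv2\pmod d$, there is an integer $r$ with $1+rn(n-1)\equiv0\pmod d$. Let $e\colon B_n\to\ZZ$ be the exponent sum. The endomorphism $\beta\mapsto\beta z^{re(\beta)}$ of $B_n$ sends $z$ to $z^{1+rn(n-1)}\in\langle z^d\rangle$, so it induces a homomorphism $G_n\to B_n/\langle z^d\rangle$. This is injective, because its composition with the projection to $G_n$ is the identity. Pulling back $f_d$ gives a circular ordering $f$ of $G_n$ with
\[
\rot_\beta(f)=\frac{\tau_\beta(P_D)+re(\beta)}{d}\pmod\ZZ.
\]
As $d$ divides $e(w)=(n-1)(n-2)$, we get $\rot_w(f)=0$. On the other hand $\rot_{\sigma_1}(f)=r/d\neq0$, whereas $\rot_{\sigma_1}(f_1)=0$.
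\end{proof}

The first case is $n=5$, $d=3$, $r=1$, and it contradicts \cite[Theorem 1.3]{BCG}. The proof given there identifies the central extension defined by $f$, up to sign, with $B_n\to G_n$. That would force $\rot_{\delta_5}(f)=\pm1/5$, while here $\rot_{\delta_5}(f)=2/5$.

\subsection{Semiconjugacy of actions on the circle}

Recall that the bounded Euler class of an orientation-preserving action on $S^1=\RR/\ZZ$ is represented by the cocycle of the section that lifts each element to the homeomorphism of $\RR$ sending a chosen point $x$ into $[x,x+1)$. This class determines the action up to semiconjugacy, and reversing orientation changes its sign \cite{Gh}.

\begin{theorem}\label{thm:circle}
Let $G_n$ act on $S^1$ by orientation-preserving homeomorphisms, with no global fixed point. The bounded Euler class of the action is $\pm[f_1]$ if and only if the roots $\delta_{n-1}$ and $\sigma_1\delta_{n-1}$ of $w$ both have rotation number zero.
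\end{theorem}

\begin{proof}
The condition is necessary because both roots lie in $B_{n-1}$. Conversely, suppose that it holds. Every periodic point of a circle homeomorphism with rotation number zero is fixed, so each root has the same nonempty fixed set as $w$. The two roots generate $B_{n-1}$, which therefore fixes a point of $S^1$. Let $x\in\RR$ be a lift of that point.

Each $\sigma_i$ is conjugate to $\sigma_1$, so it has a unique lift to $\RR$ with a fixed point. Write the braid relations as $\sigma_i\sigma_j\sigma_i^{-1}=\sigma_j$ for $|i-j|>1$, and $(\sigma_i\sigma_{i+1})\sigma_i(\sigma_i\sigma_{i+1})^{-1}=\sigma_{i+1}$. The chosen lifts satisfy these relations, since in each case the two sides lift the same homeomorphism and both have fixed points. We obtain an action of $B_n$ on $\RR$ in which $B_{n-1}$ fixes $x+\ZZ$ pointwise and $z$ is translation by an integer $k$. Lemma \ref{lem:roots} shows that $k\neq0$, and after reversing orientation if necessary we have $k>0$.

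Since $\sigma_{n-1}$ has a fixed point, $\sigma_{n-1}y<y+1$ for all $y\in\RR$. The standard identity $z=\sigma_{n-1}h\sigma_{n-1}w$, where $h=\sigma_{n-2}\cdots\sigma_1\sigma_1\cdots\sigma_{n-2}\in B_{n-1}$, now gives
\[
x+k=\sigma_{n-1}h\sigma_{n-1}x<h\sigma_{n-1}x+1<h(x+1)+1=x+2.
\]
Thus $k=1$ and \eqref{eq:orbit} holds. In particular $s_1(g)x\in[x,x+1]$ for all $g\in G_n$. So the section defined by $s_1$, whose cocycle is $f_1$, differs by a bounded integer-valued function from the section defining the bounded Euler class. The two classes are therefore equal.
\end{proof}

\begin{thebibliography}{DDRW}

\bibitem[BCG]{BCG} I. Ba, A. Clay and T. Ghaswala, \emph{Rigidity of braid group actions on $\mathbb{R}$ and of low-genus mapping class group actions on $S^1$}, Ann. Inst. Fourier (2026), online first, doi:10.5802/aif.3788; arXiv:2312.10727.

\bibitem[CG]{CG} A. Clay and T. Ghaswala, \emph{Cofinal elements and fractional Dehn twist coefficients}, arXiv:2210.07044.

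\bibitem[Deh]{Deh} P. Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. \textbf{345} (1994), 115--150.

\bibitem[DDRW]{DDRW} P. Dehornoy, I. Dynnikov, D. Rolfsen and B. Wiest, \emph{Ordering braids}, Math. Surveys Monogr. \textbf{148}, Amer. Math. Soc., 2008.

\bibitem[DD]{DD} T. V. Dubrovina and N. I. Dubrovin, \emph{On braid groups}, Sb. Math. \textbf{192} (2001), 693--703.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. \textbf{49}, Princeton Univ. Press, 2012.

\bibitem[Fel]{Fel} P. Feller, \emph{The slice-Bennequin inequality for the fractional Dehn twist coefficient}, arXiv:2204.05288.

\bibitem[FHT]{FHT} P. Feller, D. Hubbard and H. Turner, \emph{The Dehn twist coefficient for big and small mapping class groups}, arXiv:2308.06214.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

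\bibitem[Mal]{Mal} A. V. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. \textbf{16} (2005), 791--813.

\bibitem[MW]{MW} K. Mann and M. Wolff, \emph{Rigidity of mapping class group actions on $S^1$}, Geom. Topol. \textbf{24} (2020), 1211--1223.

\bibitem[Mat]{Mat} S. Matsumoto, \emph{Dynamics of isolated orders}, arXiv:1701.05987.

\bibitem[SW]{SW} H. Short and B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. (2) \textbf{46} (2000), 279--312.

\end{thebibliography}

\end{document}
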